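\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\title{String Reconstruction from Two Moments of Substring Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acharya, Das, Milenkovic, Orlitsky, and Pan proved that substring compositions
determine every $n$-bit string up to reversal exactly when $n+1$ is a prime,
twice a prime, or 8. We give a short proof of their theorem that replaces the
factorization of bivariate polynomials by one identity in a single variable.
The identity settles the prime case at once, and the other two cases follow
together by cutting two sequences in half. The proof also gives more: at these
lengths, every string of integers is determined up to reversal by the sum and
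the sum of squares of its substring weights of each length. Separately, we
improve the upper bound on the number of $n$-bit strings with the same
substring compositions from $(n+1)^{1.23}$ to $\lfloor n/2\rfloor+1$.
\end{abstract}

\section{Motivation}
A mass spectrometer weighs the fragments of a chain molecule. At best, a
fragment's weight reveals how many units of each kind it contains, but not
their order or the fragment's position. Acharya, Das, Milenkovic, Orlitsky, and
Pan~\cite{ADMOP10,ADMOP} asked when this information, given for all fragments,
determines the chain. They found that the answer depends on the divisors of the
chain's length plus one. Our aim is to reach this answer by a short and
elementary route.

\section{Definitions and results}
The \emph{composition} of a string records how often each symbol occurs in it.
Following~\cite{ADMOP}, call $s$ and $t$ \emph{equicomposable}, written
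$s\sim t$, if the compositions of their contiguous substrings form the same
multiset. For example, the multiset of $011$ is $\{0,1,1,01,1^2,01^2\}$. Let
$s^*=s_n\ldots s_1$ be the \emph{reversal} of $s=s_1\ldots s_n$. The class
$E_s=\{t:t\sim s\}$ contains $s$ and $s^*$, and $s$ is \emph{reconstructable}
if it contains nothing else. Let $E_n$ be the maximum of $|E_s|$ over $n$-bit
strings. Throughout, $n\ge1$ and $N=n+1$.

\begin{thm}[\cite{ADMOP}]
\label{thm:main}
All $n$-bit strings are reconstructable if and only if $N$ is a prime, twice a
prime, or $8$.
\end{thm}

Section~\ref{sec:confusions} proves the ``only if'' part.
Sections~\ref{sec:poly} and~\ref{sec:unique} prove the ``if'' part, for all
strings of integers and from only two numbers per substring length. These three
sections are the entire proof. The one outside result they use is that
cyclotomic polynomials are irreducible over $\QQ$.

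Section~\ref{sec:bounds} and the appendix are not needed for
Theorem~\ref{thm:main}. They rederive the general bounds of~\cite{ADMOP} on
$E_n$ and sharpen one of them to $E_n\le\lfloor n/2\rfloor+1$.

\section{Relation to other work}
The proof in~\cite{ADMOP} adapts the factorization method of Rosenblatt and
Seymour~\cite{RS82} for the turnpike problem. It encodes a string as a
polynomial in $\ZZ[x,y]$, shows that equicomposable strings arise by replacing
factors with their reciprocals, and matches these factors with cyclotomic
polynomials. For $N=2p$ it then examines three possible factorizations, using
partial derivatives, a parity argument for bits, and reduction modulo~2. For
$N=8$ it uses a computer search or three further cases. Later work concerns
codes and algorithms~\cite{PGM,GM} or partial multisets~\cite{YE}, and we know
of no other proof of the theorem.

Three of our ingredients come from~\cite{ADMOP}. They are the interleaving
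construction, the use of the cyclotomic factors of $1+x+\dots+x^n$, and the
fact that the total weights of the substrings of each length determine the sums
$s_i+s_{n+1-i}$. The last is used in~\cite{ADMOP,PGM} for algorithms and codes,
and amounts to the first step of Lemma~\ref{lem:identity}.

What appears to be new is the use of squared weights, the resulting
identity~\eqref{eq:key}, and the observation that this identity passes from
length $2m$ to length $m$. Together they replace the bivariate factorization
theory and the case analysis.

\section{Simple confusions}
\label{sec:confusions}
The \emph{weight} of a string of integers is the sum of its symbols. The
\emph{prefix sums} of $s$ are $a_i=s_1+\dots+s_i$ for $0\le i\le n$, so
$s_{i+1}\ldots s_j$ has length $j-i$ and weight $a_j-a_i$. For binary strings,
knowing the composition is the same as knowing the length and the weight.
Hence $s\sim t$ if and only if $D_s=D_t$, where $D_s$ is the multiset
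\[
D_s=\{(j-i,\;a_j-a_i):0\le i,j\le n\}.
\]

\begin{lem}
\label{lem:product}
For all $k,l\ge2$, we have $E_{kl-1}\ge E_{k-1}E_{l-1}$.
\end{lem}
\begin{proof}
Let $s$ and $t$ have lengths $k-1$ and $l-1$ and prefix sums $a$ and $b$, and
let $w$ be the weight of $s$. The \emph{interleaving}
$s\circ t=s\,t_1\,s\,t_2\cdots t_{l-1}\,s$ has length $kl-1$. For $0\le q<l$
and $0\le i<k$, its prefix of length $qk+i$ has weight $qw+b_q+a_i$. Therefore
\[
D_{s\circ t}=\{(kd'+d,\;wd'+e'+e):(d,e)\in D_s,\ (d',e')\in D_t\},
\]
which depends only on the classes of $s$ and $t$. So the strings $s'\circ t'$
with $s'\sim s$ and $t'\sim t$ are all equicomposable, and they are clearly
distinct.
\end{proof}

Suppose that $N$ is not a prime, twice a prime, or 8. Then $N=kl$ with
$k,l\ge3$: take for $k$ an odd prime factor of $N$, or 4 if there is none. At
every length $\ge2$ the string $0\ldots01$ differs from its reversal, so
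Lemma~\ref{lem:product} gives $E_n\ge2\cdot2$. This proves the ``only if'' part
of Theorem~\ref{thm:main}. For $N=9$ it yields the example of~\cite{ADMOP},
\[
01\circ01=01001101\;\sim\;01101001=01\circ10.
\]

\section{Polynomial representation}
\label{sec:poly}
For a sequence $u=(u_0,\dots,u_n)$, write $[u]=\sum_iu_ix^i$. Let $uv$ be the
termwise product of $u$ and $v$, and let $\one$ be the all-ones sequence of the
same length. Call $u$ a \emph{palindrome} if $u_i=u_{n-i}$ for all $i$. Call
$u$ and $v$ \emph{uncorrelated} if
\begin{equation}
\label{eq:key}
[u]\,[v]=[\one]\,[uv].
\end{equation}
As in the usual proof of Chebyshev's sum inequality, this is equivalent to
\begin{equation}
\label{eq:double}
\sum_{i,j}(u_j-u_i)(v_j-v_i)\,x^{i+j}=0,
\end{equation}
because the left side expands to $2([\one][uv]-[u][v])$. In particular, adding
constants to $u$ and $v$ leaves them uncorrelated.

The \emph{moments} of a string of $n$ integers with prefix sums $a$ are the
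numbers
\[
\sum_{j-i=k}(a_j-a_i)
\qquad\text{and}\qquad
\sum_{j-i=k}(a_j-a_i)^2,
\qquad k=1,\dots,n.
\]
They are the sum and the sum of squares of the weights of the length-$k$
substrings. Equicomposable strings therefore have the same moments.

\begin{lem}
\label{lem:identity}
Let $s,t\in\ZZ^n$ have the same moments, and let $a,b,a^*,b^*$ be the prefix
sums of $s,t,s^*,t^*$. Then $u=a-b$ and $v=a-b^*$ are uncorrelated palindromes.
\end{lem}
\begin{proof}
All four strings have the same moments. The first moments of $s$ and $t$ give
\[
u_k+\dots+u_n=u_0+\dots+u_{n-k},
\]
which also holds trivially for $k=0$ and $k=n+1$. Subtracting consecutive
equations gives $u_k=u_{n-k}$. So $u$ is a palindrome, and likewise $v$.

Since $u_n=u_0=0$, we have $b_i^*-a_i^*=u_{n-i}-u_n=u_i$. Thus the four
sequences form a parallelogram,
\begin{equation}
\label{eq:parallelogram}
b=a-u,\qquad b^*=a-v,\qquad a^*=a-u-v.
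\end{equation}
Expanding the squares, we get for all $i$ and $j$
\[
(a_j-a_i)^2-(b_j-b_i)^2-(b^*_j-b^*_i)^2+(a^*_j-a^*_i)^2=2(u_j-u_i)(v_j-v_i).
\]
Sum over $j-i=k$. The four second moments cancel, leaving
\[
\sum_{j-i=k}(u_j-u_i)(v_j-v_i)=0.
\]
This is trivial for $k=0$ and symmetric in $i$ and $j$, so it holds for every
integer $k$. As $u$ and $v$ are palindromes, replacing $i$ by $n-i$ keeps the
summand and changes the range to $i+j=n+k$. Hence every coefficient
in~\eqref{eq:double} vanishes.
\end{proof}

For example, $s=01001101$ and $t=01101001$ give $[u]=-(x^3+x^4+x^5)$,
$[v]=-(x+x^4+x^7)$, and $[uv]=x^4$. Both sides of~\eqref{eq:key} equal
$x^4+x^5+\dots+x^{12}$.

\section{Unique reconstruction for prime-related lengths}
\label{sec:unique}
The cyclotomic polynomial $\Phi_d$ is the product of $x-\omega$ over the roots
of unity $\omega$ of order $d$. It has integer coefficients and is irreducible
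over $\QQ$~\cite{Lang}. This section needs only the cases where $d$ is a prime,
twice a prime, or 8, which follow from Eisenstein's criterion.

\begin{lem}
\label{lem:prime}
Of two uncorrelated rational sequences of prime length $p$, one is constant.
\end{lem}
\begin{proof}
By~\eqref{eq:key}, the irreducible polynomial $\Phi_p=[\one]$ divides $[u]$ or
$[v]$. These have degree at most $p-1$, so one of them is a scalar multiple of
$[\one]$.
\end{proof}

\begin{lem}
\label{lem:double}
Let $m$ be a prime or $4$. Of two uncorrelated rational palindromes of length
$2m$, one is constant.
\end{lem}
\begin{proof}
Suppose that neither $u$ nor $v$ is constant. After subtracting their means, we
may assume that $[u]$ and $[v]$ vanish at $1$. They also vanish at $-1$, since
$u$ and $v$ are palindromes of even length. Every other root of $x^{2m}-1$ has
order $m$ or $2m$.

By~\eqref{eq:key}, each of $\Phi_m$ and $\Phi_{2m}$ divides $[u]$ or $[v]$. They
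cannot both divide the same one, because a nonzero polynomial of degree below
$2m$ cannot have $2m$ roots. So we may assume that $\Phi_m$ divides $[u]$ and
$\Phi_{2m}$ divides $[v]$. Then $[u]$ vanishes at all roots of $1-x^m$, and
$[v]$ at all roots of $1+x^m$. Hence
\[
[u]=(1-x^m)[f],\qquad [v]=(1+x^m)[g]
\]
for nonzero rational sequences $f$ and $g$ of length $m$. In other words,
$u=(f,-f)$ and $v=(g,g)$, so $uv=(fg,-fg)$. Now~\eqref{eq:key} reads
\[
(1-x^m)[f]\cdot(1+x^m)[g]=(1+x^m)(1+x+\dots+x^{m-1})\cdot(1-x^m)[fg].
\]
Cancelling $1-x^{2m}$ shows that $f$ and $g$ are uncorrelated.

As $u$ and $v$ are palindromes, $f_{m-1-i}=-f_i$ and $g_{m-1-i}=g_i$. So the
nonzero sequence $f$ is not constant. Neither is $g$, since $v$ is not. For
prime $m$ this contradicts Lemma~\ref{lem:prime}.

For $m=4$ we have $g_0\ne g_1=g_2$. The coefficients of $x$ and $x^2$
in~\eqref{eq:double}, applied to $f$ and $g$, give
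\[
(f_1-f_0)(g_1-g_0)=(f_2-f_0)(g_2-g_0)=0.
\]
So $f_0=f_1=f_2$. With $f_2=-f_1$ and $f_3=-f_0$ this forces $f=0$, again a
contradiction.
\end{proof}

\begin{thm}
\label{thm:moments}
Let $N$ be a prime, twice a prime, or $8$. If $s,t\in\ZZ^n$ have the same
moments, then $t=s$ or $t=s^*$.
\end{thm}
\begin{proof}
The sequences $u$ and $v$ of Lemma~\ref{lem:identity} have length $N$ and begin
with 0. By Lemma~\ref{lem:prime} or~\ref{lem:double}, one of them is constant,
hence zero. If $u=0$ then $s=t$, and if $v=0$ then $s=t^*$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. It covers any finite
alphabet as well, once the letters are labeled by distinct integers.

\section{Bounds on $E_n$}
\label{sec:bounds}
Write $N=2^{e_0}p_1^{e_1}\cdots p_r^{e_r}$ with distinct odd primes $p_i$, and
let $d(N)$ be the number of divisors of $N$. The next theorem appears
in~\cite{ADMOP} with $(n+1)^{1.23}$ in place of $\lfloor n/2\rfloor+1$.

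\begin{thm}
\label{thm:bounds}
For all $n$,
\[
2^{\lfloor e_0/2\rfloor+e_1+\dots+e_r}\le E_n\le
\min\bigl\{2^{d(N)-1},\ \lfloor n/2\rfloor+1\bigr\}.
\]
The lower bound is attained when $N$ is a prime power.
\end{thm}
\begin{proof}
For the lower bound, write $N$ as a product of odd primes, 4's, and at most one
2, and apply Lemma~\ref{lem:product} repeatedly.

Next fix $s$ and let $t\sim s$. By~\eqref{eq:parallelogram}, $u=a-b$ and
$v=b-a^*$. So~\eqref{eq:key} shows that for each divisor $d>1$ of $N$, the
polynomial $[b]$ is congruent to $[a]$ or $[a^*]$ modulo $\Phi_d$. These
$d(N)-1$ choices determine $[b]$ modulo $[\one]$, and then $b$ itself since
$b_0=0$. Hence $E_n\le2^{d(N)-1}$, which meets the lower bound when $N$ is an odd
prime power.

The bound $\lfloor n/2\rfloor+1$ and the case $N=2^k$ are proved in
Appendix~\ref{sec:appendix}.
\end{proof}

\section{Conclusions and extensions}
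Two strings with the same moments yield a pair of uncorrelated palindromes of
length $N$. When $N$ is a prime, twice a prime, or 8, one of the two must be
zero, so the strings agree up to reversal. At every other length, interleaving
produces strings that are not reconstructable.

Acharya et al.\ conjecture that the lower bound in Theorem~\ref{thm:bounds} is
always attained, and they state this for $N=2p^k$ with $p$ an odd prime. Of that
statement we have reproved only the case $k=1$. A description of all
uncorrelated pairs of integer palindromes might help with the conjecture.

\appendix
\section{The rest of the proof of Theorem~\ref{thm:bounds}}
\label{sec:appendix}
For these two claims we use the generating polynomial of~\cite{ADMOP}, which
after a change of variables is $P_s=\sum_ix^iy^{a_i}$. It satisfies
\begin{equation}
\label{eq:auto}
P_s(x,y)\,P_s(1/x,1/y)=\sum_{(d,e)\in D_s}x^dy^e.
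\end{equation}
Let $B^*=x^{\deg_xB}y^{\deg_yB}B(1/x,1/y)$. On polynomials divisible by neither
$x$ nor $y$, this is a multiplicative involution, so it preserves
irreducibility.

Factor $P_s=B_1\cdots B_q$ into irreducibles of $\ZZ[x,y]$. Since $P_s(0,y)=1$,
we may take $B_h(0,y)=1$ for all $h$. Each $B_h$ has positive degree in $x$, and
its leading coefficient divides $y^{a_n}$, so setting $y=1$ preserves this
degree. The polynomials $B_h(x,1)$ multiply to $[\one]$. They are therefore
pairwise coprime, and each is a nonempty product of polynomials $\Phi_d$ with
$d>1$. As these equal their reciprocals, $B_h^*(x,1)=B_h(x,1)$.

The next lemma is from~\cite{ADMOP}. We include a proof for completeness.

\begin{lem}
\label{lem:factor}
The polynomials $P_t$ with $t\sim s$ are exactly the products obtained from
$B_1\cdots B_q$ by replacing some of the $B_h$ with $B_h^*$.
\end{lem}
\begin{proof}
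If $t\sim s$, then~\eqref{eq:auto} gives $P_tP_t^*=\prod_hB_hB_h^*$. So up to
sign, $P_t$ is a product of some of these irreducible factors. Setting $y=1$
shows that it has exactly one factor for each $h$, and that the sign is $+$.

Conversely, let $Q$ be such a product. Then $Q(x,1)=[\one]$, and
$Q(x,y)Q(1/x,1/y)$ equals~\eqref{eq:auto}. The first fact says that $Q$ has a term
of each $x$-degree $0,\dots,n$. The constant term in the second says that the
squares of its coefficients sum to $N$. Hence $Q=\sum_{i=0}^nx^iy^{b_i}$ for some
integers $b_i$. The coefficient of $x$ in~\eqref{eq:auto} gives
$\sum_iy^{b_i-b_{i-1}}=\sum_iy^{s_i}$, so each $b_i-b_{i-1}$ is a bit. Also
$b_0=0$, because $y\nmid Q$. Thus $Q=P_t$ for a binary string $t$, and $D_t=D_s$.
\end{proof}

Number the factors so that $B_h\ne B_h^*$ exactly for $h\le\nu$. Then
$|E_s|\le2^\nu$, and it remains to bound $\nu$.

\begin{proof}[Proof that $2^\nu\le\lfloor n/2\rfloor+1$]
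Write $P=P_s$. For $I\subseteq\{1,\dots,\nu\}$, let
$P^I=P\prod_{h\in I}B_h^*/B_h$. By Lemma~\ref{lem:factor}, this is the
polynomial of a string in $E_s$, whose prefix sums we denote by $a^I$. By
Lemma~\ref{lem:identity}, the nonzero sequence $u^h=a^{\{h\}}-a$ is a
palindrome. Let $k_h\ge1$ be the index of its first nonzero term, and let
$k_I=\sum_{h\in I}k_h$.

The logarithmic $y$-derivative of $P^I/P=\prod_{h\in I}P^{\{h\}}/P$ at $y=1$
gives $a^I=a+\sum_{h\in I}u^h$. Computing
$\sum_{J\subseteq I}(-1)^{|I\setminus J|}P^J$ in two ways, we obtain
\[
P\prod_{h\in I}\frac{P^{\{h\}}-P}{P}
=\sum_{i=0}^nx^iy^{a_i}\prod_{h\in I}\bigl(y^{u^h_i}-1\bigr).
\]
As a power series in $x$, the left side begins in degree $k_I$. Hence $k_I$ is
the first index at which all $u^h$ with $h\in I$ are nonzero. They are
palindromes, so $k_I\le n/2$. If $k_I=k_J$, then $k_{I\cup J}\le k_I=k_J$, which
forces $I=J$. So the $2^\nu$ numbers $k_I$ are distinct integers between 0 and
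$n/2$.
\end{proof}

\begin{proof}[Proof that $\nu\le k/2$ when $N=2^k$]
We shorten the derivative argument of~\cite{ADMOP}. Here $[\one]$ is the product
of the $k$ irreducible polynomials $1+x^m$, $m=1,2,4,\dots,N/2$. It suffices to
show that a factor $B=B_h$ with $B(x,1)=1+x^m$ equals $B^*$.

Write $P_s=AB$ and $P_t=AB^*$, let $b$ be the prefix sums of $t$, and let a
prime denote $\partial/\partial y$ at $y=1$. Then $[a]=(1+x^m)A'+A(x,1)B'$ and
$(1-x)A(x,1)=\sum_{0\le l<N/m}(-x^m)^l$. Multiplying the first equation by $1-x$
gives
\[
\sum_{i=1}^ns_ix^i-a_nx^N\equiv\frac Nm\,B'\pmod{1+x^m}.
\]
Let $0<i<m$. Since $\deg B'\le m$, the coefficient of $x^i$ in $B'$ equals
$\frac mN(s_i-s_{i+m}+\dots-s_{i+N-m})$. This is an integer of absolute value at
most $1/2$, hence zero. Also $B'(0)=0$, so $B'$ is a scalar multiple of $x^m$.
The same argument applies to $t$ and $B^*$. Therefore
$[a]-[b]=c\,x^mA(x,1)$ for a constant $c$. But $x^mA(x,1)$ has degree $n$ and
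$a_n=b_n$, so $c=0$. Thus $s=t$ and $B=B^*$.
\end{proof}

\end{document}
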